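\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spa}{\operatorname{span}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{The structure of complete infinitesimally bendable hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jimenez proved that a complete hypersurface of $\R^{n+1}$, $n\geq4$, bends infinitesimally only along ruled strips, provided that it has no totally geodesic pieces and contains none of a certain family of cylinders. We describe the infinitesimal bendings of every complete hypersurface of dimension $n\geq3$. Besides totally geodesic pieces, ruled pieces and cylinders over surfaces, exactly one class appears: cylinders over hypersurfaces of $\R^4$ given by an elliptic Moutard equation. We also prove a converse, which determines the infinitesimally bendable hypersurfaces of rank two that extend to complete ones around the points of an open dense subset. In particular, every member of the Moutard class extends in this sense, together with its bending, to an entire graph.
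\end{abstract}

A hypersurface $f\colon M^n\to\R^{n+1}$, $n\geq 3$, can seldom be deformed without changing its metric, even to first order. An \emph{infinitesimal bending} of $f$ is a map $\tau\colon M^n\to\R^{n+1}$ such that $\<\tau_*X,f_*X\>=0$ for all tangent vectors $X$. It is \emph{trivial} if it is the restriction of a Killing field of $\R^{n+1}$. Bendings that differ by a trivial one are identified, and $f$ is \emph{infinitesimally bendable} if it has a non-trivial one. All objects are smooth and $M^n$ is connected. The \emph{rank} of $f$ is that of its shape operator, whose kernel is the \emph{relative nullity}.

The local theory is well understood. In rank at least three all infinitesimal bendings are trivial; see \cite{DR}. Rank two was treated by Sbrana \cite{Sb} and by Dajczer and Vlachos \cite{DV}. Apart from the ruled hypersurfaces and those built from a surface by taking cones and cylinders, the infinitesimally bendable ones are envelopes of hyperplanes whose coefficients solve a single equation $\varphi_{uv}=V\varphi$ or $\Delta\varphi=V\varphi$.

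The global problem was studied by Jimenez \cite{Ji}, following the work of Dajczer and Gromoll \cite{DG} on isometric deformations. Recall that $f$ is \emph{ruled} if $M^n$ has a foliation of codimension one whose leaves, the \emph{rulings}, are mapped to open parts of affine subspaces. We call a connected open subset foliated by complete rulings a \emph{ruled strip}. Theorem~1 of \cite{Ji} states that a complete hypersurface with $n\geq4$ has non-trivial infinitesimal bendings only along ruled strips, if no open subset is totally geodesic or a cylinder over a hypersurface of $\R^4$ with complete one-dimensional leaves of relative nullity. That result does not cover $n=3$, ceases to apply as soon as one excluded piece is present, and does not say which of the excluded cylinders matter.

In this paper we remove these assumptions and determine the exceptional class. A \emph{Moutard family} is a map $\Phi$ from a domain of $\C$ into the five-dimensional space of affine functions on $\R^4$ such that
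$$
\Delta\Phi=V\Phi
$$
for a real function $V$, and such that at each point $\Phi,\Phi_z,\Phi_{\bar z},\Phi_{zz},\Phi_{\bar z\bar z}$ are linearly independent, as are the linear parts of the first three. Its \emph{envelope} is the hypersurface swept out by the lines
$$
\{y\in\R^4:\Phi(z)(y)=\Phi_z(z)(y)=0\}.
$$
We call a hypersurface of $\R^4$ a \emph{Moutard hypersurface} if it is locally part of such an envelope. These are the nondegenerate three-dimensional members of the elliptic class in \cite{DV}.

Let $\ell(x)$ be the dimension of the span of the Gauss map and all its derivatives at $x$. Thus $\ell\leq k$ on a cylinder over a hypersurface of $\R^k$.

\begin{theorem}\label{main}
Let $f\colon M^n\to\R^{n+1}$, $n\geq3$, be a complete hypersurface and let $\tau$ be an infinitesimal bending of $f$. Let $M_0$ be the set of points near which $f$ is totally geodesic or $\tau$ is trivial. Then there are disjoint open subsets $S,E,R$ such that $M_0\cup S\cup E\cup R$ is dense and the following holds.
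\begin{itemize}
\item[(i)] Each component of $S$ is a product $L^2\times\R^{n-2}$ on which $f$ is a cylinder over a surface and $\tau$ is induced by a bending of the surface.
\item[(ii)] Each component of $E$ is a product $L^3\times\R^{n-3}$ on which $f$ is a cylinder over a Moutard hypersurface with complete leaves of relative nullity. There $\tau$ is induced by a bending of that hypersurface, which is unique up to a constant factor.
\item[(iii)] $f|_R$ is ruled, and a geodesic in a ruling can leave $R$ only at a point of $\partial S\cup\partial E$. The function $\ell$ is constant along the geodesic, up to and including that point. In particular, the rulings with $\ell\geq5$ are complete.
\end{itemize}
\end{theorem}

Under the assumptions of \cite{Ji} the sets $S$ and $E$ are empty, and we recover that theorem; see Corollary~\ref{strips}. In general rulings do end on $\partial E$, as shown by Example~\ref{cross}.

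Our second result shows that the list cannot be reduced. Given any hypersurface with an infinitesimal bending, call a point \emph{extendable} if on some neighborhood of it the pair $(f,\tau)$ is the restriction of a complete hypersurface with a globally defined infinitesimal bending. In terms of the splitting tensor $C$, recalled in the next section, consider the condition
\begin{equation}\tag{$*$}\label{star}
\text{no endomorphism $C_T$ has a nonzero real eigenvalue.}
\end{equation}
It says that the leaves of relative nullity can be prolonged indefinitely without meeting singular points.

\begin{theorem}\label{converse}
Let $f\colon M^n\to\R^{n+1}$, $n\geq3$, have constant rank two, and let $\tau$ be an infinitesimal bending that is not trivial on any open subset. Then the extendable points are dense if and only if \eqref{star} holds on an open dense subset.

If $f$ is a Moutard hypersurface, then around each point of an open dense subset $(f,\tau)$ extends to an entire graph over $\R^3$ that is a Moutard hypersurface everywhere. This holds around every point if $f$ and $\tau$ are real analytic.
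\end{theorem}

Hence the exceptional class depends on an arbitrary function $V$ of two variables, and it is not excluded by asking $f$ to be a proper embedding. We do not know whether every point of a smooth Moutard hypersurface is extendable. Theorem~\ref{converse} has a counterpart for pairs of isometric immersions, given in Corollary~\ref{pairs}.

The proof of Theorem~\ref{main} builds on the analysis of the splitting tensor in \cite{DG} and \cite{Ji}, applied here to the nullity common to $f$ and $\tau$. Theorem~\ref{converse} requires continuing five solutions of $\Delta\varphi=V\varphi$ to the whole plane, with prescribed growth, by modifying the single function $V$.

\section{Preliminaries}

In this section, we collect the facts needed for the proof of Theorem~\ref{main}.

Let $N$ be a local unit normal of $f$ and $A$ its shape operator. Given a bending $\tau$, let $\cD_x$ be the skew-symmetric endomorphism of $\R^{n+1}$ with $\cD f_*=\tau_*$ at $x$. By \cite{DV} (see also Lemmas 3--5 in \cite{Ji}) there is a symmetric Codazzi tensor $B$ such that
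\begin{equation}\label{B}
(X\cD)f_*Y=\<BX,Y\>N,\qquad BX\wedge AY=BY\wedge AX.
\end{equation}
For affine functions $a,b$ on $\R^{n+1}$, we identify $a\wedge b$ with the Killing field $a\,\mathrm{grad}\,b-b\,\mathrm{grad}\,a$. For $x\in M^n$ and $Z\in T_xM$ set
$$
K_x(y)=\tau(x)+\cD_x(y-f(x)),\quad \nu_x(y)=\<N,y-f(x)\>,\quad Z^\flat(y)=\<f_*Z,y-f(x)\>.
$$
Then \eqref{B} gives
\begin{equation}\label{K}
X\nu=-(AX)^\flat,\qquad XK=(BX)^\flat\wedge\nu.
\end{equation}
Thus $\tau$ is trivial on a connected open set exactly when $B=0$ there. Conversely, if $x\mapsto K_x$ is a family of Killing fields such that $XK$ vanishes at $f(x)$ for all $X\in T_xM$, then $\tau(x)=K_x(f(x))$ is a bending whose associated family is $K$.

Let $f$ be the graph of a function $u$ on a convex domain, and let $v$ be the vertical component of $\tau$. Then $A$ and $B$, as bilinear forms, are nonzero multiples of the Hessians of $u$ and $v$. The horizontal components satisfy $\partial_i\tau_j+\partial_j\tau_i=-u_iv_j-u_jv_i$. By the classical Saint-Venant conditions, a given $v$ therefore comes from a bending, unique up to a trivial one, if and only if
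\begin{equation}\label{SV}
u_{ik}v_{jl}+u_{jl}v_{ik}-u_{il}v_{jk}-u_{jk}v_{il}=0.
\end{equation}

Let $U$ be the open set where $A\neq0$ and $B\neq0$. Put $\cN=\ker A\cap\ker B$ and $\cH=\cN^\perp$.

\begin{lemma}\label{alg}
On $U$ we have $\dim\cH\leq2$. Let $U_2\subset U$ be the open subset where $\dim\cH=2$, and restrict $A$ and $B$ to $\cH$ there. Then one of them is invertible, and $P=\operatorname{adj}(A)B$ is nonzero and traceless. The endomorphisms $F$ of $\cH$ for which $AF$ and $BF$ are symmetric form $\spa\{I,P\}$.
\end{lemma}

\begin{proof}
In an orthonormal basis with $Ae_i=\lambda_ie_i$ we have $\lambda_jBe_i\wedge e_j=\lambda_iBe_j\wedge e_i$. If $\lambda_i\neq0=\lambda_j$, then $Be_j$ is a multiple of $e_i$. This gives the bound when $A$ has rank one, and $\ker A\subset\ker B$ when it has rank two. In general $Be_j\in\spa\{e_i,e_j\}$ if $\lambda_i\ne0$ and $i\neq j$. So in rank at least three $Be_j=b_je_j$ with $\lambda_ib_j+\lambda_jb_i=0$ for $i\ne j$, which forces $B=0$.

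On $U_2$ the second equation in \eqref{B} reads $\operatorname{tr}P=0$. If $A$ and $B$ were both singular, or proportional, it would give them a common kernel in $\cH$. Hence $P\ne0$, and the two linear conditions on $F$ are independent. Both $I$ and $P$ satisfy them.
\end{proof}

By the Codazzi equations $\cN$ is a totally geodesic distribution on $U_2$. Where $f$ has rank two, it is the relative nullity. Its \emph{splitting tensor} is $C_TX=-(\nabla_XT)_{\cH}$, for $T\in\cN$ and $X\in\cH$. The curvature tensor $\mathrm{Rm}$ of $M^n$ annihilates $\cN$, so we have the standard identities (cf.\ \cite{DG})
\begin{equation}\label{C}
\nabla_TA=AC_T,\qquad\nabla_TB=BC_T,\qquad \nabla_T(C_{T'})=C_{T'}C_T+C_{\nabla_TT'}
\end{equation}
on $\cH$. The first two and Lemma~\ref{alg} yield $C_T\in\spa\{I,P\}$.

\begin{lemma}\label{complete}
If $M^n$ is complete, then the leaves of $\cN$ in $U_2$ are complete and \eqref{star} holds on $U_2$. The sets $\{C=0\}$ and $\{\det P>0\}$ are unions of leaves.
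\end{lemma}

\begin{proof}
Let $\gamma\colon[0,a]\to M^n$ be a geodesic with $\gamma([0,a))$ in a leaf. Use a parallel frame and put $C_0=C_{\gamma'(0)}$. By \eqref{C}, the matrix $F=C_{\gamma'}(I-tC_0)-C_0$ solves $F'=C_{\gamma'}F$, and so vanishes. Using \eqref{C} again,
\begin{equation}\label{Q}
Q(t)(I-tC_0)=Q(0)
\end{equation}
for $Q=A$, $Q=B$, and $Q=C_T$ with $T$ parallel. For $A$ and $B$ this persists at $t=a$, hence $\gamma(a)\in U$. Since $A(0)$ and $B(0)$ have no common kernel in $\cH$, the map $I-aC_0$ is invertible, and $A(a)$ and $B(a)$ have no common kernel in $\cH$ either. Thus $\gamma(a)\in U_2$. So the leaves are complete and $I-tC_0$ is invertible for all $t$. The last assertion follows from \eqref{Q} and $\det P=\det A\det B$.
\end{proof}

Let $S$ be the interior of $\{x\in U_2:C=0\}$, let $E\subset U_2$ be the open set where some $C_T$ has non-real eigenvalues, and let $R_2=U_2\setminus(\bar S\cup\bar E)$. The next result adapts arguments from \cite{DG}.

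\begin{lemma}\label{types}
Assume that \eqref{star} holds on $U_2$.
\begin{itemize}
\item[(i)] On each component of $S$, respectively $E$, the image under $f_*$ of $\cN_0=\{T\in\cN:C_T=0\}$ is a constant subspace of dimension $n-2$, respectively $n-3$. Up to a trivial bending, $\tau$ is orthogonal to this subspace and constant along it.
\item[(ii)] On $R_2$ there is a foliation $\cR$ by rulings on which $A$ and $B$ vanish as bilinear forms. On each component, one of these tensors has kernel $\cR$ and the other has rank two.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On $S$ the distribution $\cN_0=\cN$ is parallel. On $E$ we have $\det P>0$. The image of $T\mapsto C_T$ does not contain $I$, so it is a line, spanned by an invertible $C_T$ with $T$ a unit field orthogonal to $\cN_0$. Let $T'$ be a section of $\cN_0$. Its derivatives along $\cN$ lie in $\cN_0$ by \eqref{C}. For $X,Y\in\cH$, the $\cH$-component of $\mathrm{Rm}(X,Y)T'=0$ is
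$$
\<\nabla_XT',T\>C_TY=\<\nabla_YT',T\>C_TX.
$$
Hence $\cN_0$ is parallel on $E$ too. As $\cN_0\subset\ker A$, its image is constant. By \eqref{B} the restriction of $\cD$ to that image is constant, and it becomes zero after subtracting $K_{x_0}\circ f$ from $\tau$. This gives the statement on $\tau$.

(ii) On $R_2$ each $C_T$ is nilpotent, hence a multiple of $P$. Since $C\ne0$ on a dense subset, $P$ is nilpotent on $R_2$. Take a local orthonormal frame $X,Y$ of $\cH$ with $PX=0$, and let $\cR=Y^\perp$. The symmetry of $AP$ and $BP$ gives $\<AX,X\>=\<BX,X\>=0$. Together with $\det A\det B=0$ and Lemma~\ref{alg}, this proves the assertions on $A$ and $B$.

Given a section $T$ of $\cN$, write $C_TY=bX$. Then $\nabla_ZT\equiv-b\<Z,Y\>X$ modulo $\cN$ for every $Z$. Therefore
$$
0=\<\mathrm{Rm}(Z,Y)T,Y\>=-b\<\nabla_ZX,Y\>\quad\text{for }Z\in\cR.
$$
So $\cR$ is totally geodesic where $C\neq0$, and by continuity on all of $R_2$. Since $A$ vanishes on $\cR\times\cR$, its leaves are rulings.
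\end{proof}

The following is essentially the elliptic case of the main theorem of \cite{DV}. We include a proof since we need formula \eqref{lel} and the nondegeneracy condition.

\begin{lemma}\label{moutard}
The envelope of a Moutard family is an immersed hypersurface of rank two whose splitting tensor has non-real eigenvalues. If the domain is simply connected and $z=u+iv$, then
\begin{equation}\label{lel}
dK=\Phi\wedge(\Phi_v\,du-\Phi_u\,dv)
\end{equation}
defines a bending with $B\neq0$ everywhere. On a connected open subset, any bending is a constant multiple of this one. Conversely, if $n=3$, every pair $(f,\tau)$ is locally of this form on $E$.
\end{lemma}

\begin{proof}
Assume first only that $\Delta\Phi=V\Phi$ and that the linear parts of $\Phi,\Phi_u,\Phi_v$ are independent. The pairs $(z,y)$ with $\Phi(z)(y)=\Phi_z(z)(y)=0$ form a bundle of lines $y_0+tT$, with $|T|=1$. On such a line write $\Phi_{zz}=\alpha+t\beta$. The five functions in the definition of a Moutard family are independent exactly when $\im(\bar\alpha\beta)\ne0$.

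Differentiating the defining equations shows that the component of $dy$ orthogonal to $T$ is the image of $(du,dv)$ under the Hessian of $\Phi(\cdot)(y)$, followed by an injective linear map that depends only on $z$. This Hessian is traceless, with determinant $-4|\alpha+t\beta|^2$. So $(z,y)\mapsto y$ is an immersion exactly where $\alpha+t\beta\neq0$, and if $\alpha\ne0$ then
$$
\det(I-tC_T)=|\alpha+t\beta|^2/|\alpha|^2\quad\text{at }y_0.
$$
Thus $\im(\bar\alpha\beta)\ne0$ if and only if $y_0$ is a regular point at which $C_T$ has non-real eigenvalues. The linear part of $\Phi$ is normal to the envelope, so the rank is two.

The form in \eqref{lel} is closed if and only if $\Phi\wedge\Delta\Phi=0$. Its values are Killing fields that vanish on the corresponding line, and it is nowhere zero. So it defines a bending with $B\ne0$. If $B'$ belongs to another bending, then $A^{-1}B'$ is traceless and commutes with $C_T$, by \eqref{B} and \eqref{C}. Hence $B'=\lambda B$. Since $B$ has rank two, the Codazzi equation makes $\lambda$ constant.

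Conversely, on $E$ we have $A^{-1}B=\mu J$ with $\mu>0$ and $J^2=-I$. By \eqref{K}, the maps $\nu$ and $K$ descend to the local space of leaves, and $XK=\mu\,\nu\wedge(JX)\nu$. As $Z\mapsto\nu\wedge Z\nu$ is injective on $\cH$, also $\mu$ and $J$ descend. Take coordinates with $J\partial_u=\partial_v$ and put $\Phi=\sqrt\mu\,\nu$. Then \eqref{lel} holds, so $\Delta\Phi=V\Phi$, and $\Phi$ is a Moutard family by the first part.
\end{proof}

We turn to ruled hypersurfaces. Along a unit speed curve $c(s)$ orthogonal to the rulings, take an orthonormal frame $T_0=c',T_1,\dots,T_{n-1},N$ of $\R^{n+1}$ with
\begin{equation}\label{frame}
T_0'=-\textstyle\sum_i\varphi_iT_i+\theta N,\qquad T_i'=\varphi_iT_0+\beta_iN.
\end{equation}
The hypersurface is locally parametrized by $\hat f(s,y)=c(s)+\sum_iy_iT_i(s)$, with metric
\begin{equation}\label{metric}
\big((1+\varphi\cdot y)^2+(\beta\cdot y)^2\big)ds^2+|dy|^2.
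\end{equation}
The Killing field $\Omega(s)=T_0^\flat\wedge\nu$, taken at $c(s)$, vanishes on the ruling through $c(s)$. Hence any function $h(s)$ defines a bending by
\begin{equation}\label{hinge}
K'(s)=h(s)\Omega(s).
\end{equation}
By \eqref{K}, all bendings for which the rulings lie in $\ker B$ arise in this way.

\begin{lemma}\label{ruling}
Let $O\subset M^n$ be open, with a foliation $\cR$ by rulings on which $A$ and $B$ vanish as bilinear forms. Assume that one of the two tensors has kernel $\cR$ on $O$. Let $\gamma\colon[0,a]\to M^n$ be a unit speed geodesic with $\gamma([0,a))$ in a ruling, and let $Y$ be a parallel unit field along $\gamma$ orthogonal to that ruling. Then there is a positive function $j$ on $[0,a]$ such that, for $Q=A,B$, the following functions are constant on $[0,a]$:
$$
j^2\<Q\gamma',Y\>,\qquad j\<QY,Y\>\ \text{ if }\ \cR=\ker Q,\qquad \ell\circ\gamma.
$$
\end{lemma}

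\begin{proof}
Use the coordinates $(s,y)$ near $x_0=\gamma(0)=(0,0)$, chosen so that $Z=\partial/\partial y_1$ equals $\gamma'(0)$ at $x_0$. Put $F_t(x)=\exp_x(tZ)$ and $j(t)=\<F_{t*}Y(0),Y(t)\>$, which is smooth on $[0,a]$. For $t<a$ the geodesics near $\gamma|_{[0,t]}$ that start tangent to $\cR$ stay in rulings. Hence $j'=\kappa j$, where $\kappa=\<\nabla_YZ,Y\>$ and $Z$ is extended as a parallel field along the rulings. The Codazzi equation gives
$$
Z\<QY,Z\>=\<(\nabla_YQ)Z,Z\>=-2\kappa\<QY,Z\>
$$
and, if $\cR=\ker Q$,
$$
Z\<QY,Y\>=\<(\nabla_YQ)Z,Y\>=-\kappa\<QY,Y\>.
$$
So the first two functions are constant. The second is nonzero for one of the tensors, and hence $j(a)>0$. Since $F_{t*}$ is parallel transport on $\cR(x_0)$, it follows that $F_t$ is a local diffeomorphism at $x_0$ for all $t\in[0,a]$.

For $t<a$ we have $f\circ F_t(s,y)=\hat f(s,y+te_1)$ near $x_0$. By continuity, the two sides have the same Taylor series at $x_0$ also for $t=a$. Therefore a vector $e$ is orthogonal to $N$ and all its derivatives at $\gamma(t)$ exactly when $\det(\hat f_s,T_1,\dots,T_{n-1},e)$ vanishes to infinite order at $(0,te_1)$. This determinant has the form $d_0(s)+\sum_i y_id_i(s)$. So the condition says that all $d_i$ vanish to infinite order at $0$, and it does not depend on $t$.
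\end{proof}

\section{The proof of Theorem~\ref{main}}

Let $S$, $E$ and $R_2$ be as above, and set $R_1=U\setminus\bar U_2$ and $R=R_1\cup R_2$. The set $M_0\cup U$ is dense. The complement of $S\cup E\cup R$ in $U$ lies in $\partial S\cup\partial E\cup\partial U_2$, so it is nowhere dense.

By Lemma~\ref{complete}, condition \eqref{star} holds, and both $S$ and $E=\{\det P>0,\ C\neq0\}$ are unions of complete leaves. On a component of either set, the constant vectors in $f_*\cN_0$ given by Lemma~\ref{types} define complete parallel vector fields, whose flows $f$ takes to translations. So the component is a product and $f$ is a cylinder. Now (i) and (ii) follow from Lemmas~\ref{types} and~\ref{moutard}.

The hypersurface is ruled on $R_2$ by Lemma~\ref{types}. On $R_1$ it is ruled by the leaves of $\ker A=\ker B$. Lemma~\ref{ruling} applies to the components of both sets. Let $\gamma\colon[0,a]\to M^n$ be a unit speed geodesic with $\gamma([0,a))$ in a ruling, and suppose that $x=\gamma(a)\notin\bar S\cup\bar E$. We have to show that $x\in R$.

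Suppose first that the ruling lies in $R_2$. If $\gamma'(0)\in\cN$, then $x\in U_2$ by Lemma~\ref{complete}. Otherwise $\<Q\gamma'(0),Y\>\neq0$, where $Q\in\{A,B\}$ is the tensor of rank two. By Lemma~\ref{ruling} we have $\<Q\gamma',Y\>\neq0=\<Q\gamma',\gamma'\>$ at $x$, and the other tensor does not vanish at $x$. So again $x\in U_2$, and hence $x\in R_2$.

Suppose now that the ruling lies in $R_1$. By Lemma~\ref{ruling} we have $x\in U$, and $A(x)$ has rank one with $\gamma'(a)$ in its kernel. Assume that $x\in\bar U_2$. Then $x$ is a limit of points $x_k\in R_2$. By the previous case there is $\epsilon>0$ such that, for large $k$, the map $\exp_{x_k}$ sends the $\epsilon$-ball of $\cR(x_k)$ into $R_2$. A subsequence of $\cR(x_k)$ converges to a hyperplane on which the form $A(x)$ vanishes, and this can only be $\ker A(x)$. It follows that $\gamma(a-t)\in\bar U_2$ for small $t>0$, a contradiction. Hence $x\in R_1$.

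Finally, $\ell$ is constant along any such geodesic, wherever it ends, by Lemma~\ref{ruling}. Being lower semicontinuous, $\ell$ is at most $3$ on $\bar S$ and at most $4$ on $\bar E$. This proves (iii).\qed

\begin{corollary}\label{strips}
Let $f\colon M^n\to\R^{n+1}$, $n\geq3$, be complete. Assume that no open subset is totally geodesic, a cylinder over a surface, or a cylinder over a Moutard hypersurface with complete leaves of relative nullity. Then any infinitesimal bending is locally trivial outside the closure of a union of ruled strips. Moreover, $f$ is infinitesimally bendable if and only if it contains a ruled strip, and then its bendings form a space of infinite dimension.
\end{corollary}

\begin{proof}
Here $S=E=\emptyset$, so the components of $R$ are ruled strips. It remains to bend a given strip. For a short interval $I$, the map $\hat f$ identifies $I\times\R^{n-1}$ with an open subset of the strip. If $I'\subset I$ is compact, then $I'\times\R^{n-1}$ is closed in $M^n$, since $\hat f$ is proper on it. For any $h\in C_c^\infty(I)$ with $\int h\Omega\,ds=0$, equation \eqref{hinge} has a compactly supported solution. The resulting bending extends by zero to $M^n$, and it is trivial only if $h=0$.
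\end{proof}

\begin{example}\label{takagi}
Let $(w,t,y_4)\in\C\times\R\times\R$ be Euclidean coordinates. The envelope of the Moutard family $\Phi=y_4+\re(wz+(1+it)z^2)$ is the entire graph
$$
y_4=\re\frac{w^2}{4(1+it)}.
$$
Up to an affine map, this is the semi-symmetric hypersurface of Takagi \cite{Ta}; see \cite{Bo} for related examples. It is infinitesimally bendable by Lemma~\ref{moutard}. As noted after Theorem~1 in \cite{DV}, such an envelope can be isometrically bendable only if the squared norm of the linear part of $\Phi$ is harmonic. Here that function is $1+|z|^2+(\im z^2)^2$, which is not harmonic. So the conclusion in \cite{Ji} that infinitesimal bendings come from isometric ones fails in the presence of $E$.
\end{example}

\begin{example}\label{cross}
Let $a\colon\R\to\R$ satisfy $a'>0$ on $(-1,1)$ and $a'=0$ elsewhere. Let $b'=a$ and $c(p)=pa(p)-b(p)$. The map
$$
(p,q,t)\mapsto x=(p-ta(q),\,q+ta(p),\,t)
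$$
is proper with Jacobian $1+t^2a'(p)a'(q)$, so it is a diffeomorphism of $\R^3$. Define functions of $x$ by
$$
u=pq+t(c(p)-c(q)),\qquad v=b(p)-b(q)-ta(p)a(q).
$$
Their gradients are $(q,p,b(q)-b(p))$ and $(a(p),-a(q),a(p)a(q))$. Their Hessians are
$$
2\,dp\,dq+t\big(a'(p)dp^2-a'(q)dq^2\big),\qquad a'(p)dp^2-a'(q)dq^2-2ta'(p)a'(q)\,dp\,dq,
$$
and they satisfy \eqref{SV}. For the resulting bending of the graph of $u$ we have $E=\{|p|<1,|q|<1\}$ and $R=\{|p|<1<|q|\}\cup\{|q|<1<|p|\}$. All rulings in $R$ are half-planes that end on $\partial E$. The bending is trivial where $p,q>1$. After taking the product with $\R^{n-3}$, we may therefore perturb the graph there to create points of rank $n$. So $E\ne\emptyset$ does not force $f$ to be a cylinder globally.
\end{example}

\section{Extension of Moutard families}

In this section, we provide the analytic part of the proof of Theorem~\ref{converse}. We say that a Moutard family \emph{extends at} a point if it agrees near that point with a Moutard family on $\C$ whose envelope is an entire graph.

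Take the point to be $z=0$. On the corresponding line of the envelope, $\Phi_{zz}(0)$ parametrizes a line in $\C\setminus\{0\}$. After multiplying $z$ by a constant, this line is $1+i\R$. Then $w=2\Phi_z(0)$, $t=\im\Phi_{zz}(0)$ and $y_4=\Phi(0)$ are affine coordinates on $\R^4$, in which
\begin{equation}\label{normal}
\Phi=y_4\phi_0+\re\big(w\phi_1+(1+it)\phi_2\big).
\end{equation}
Here $\phi_0$ is real, $\Delta\phi_j=V\phi_j$ and $\phi_j=z^j+O(|z|^{j+1})$. We identify $\Phi$ with $(\phi_0,\phi_1,\phi_2)\in\R^5$. The functions
$$
\phi^\epsilon_j(z)=\epsilon^{-j}\phi_j(\epsilon z),\qquad V^\epsilon(z)=\epsilon^2V(\epsilon z)
$$
describe the family $\epsilon^{-2}\Phi(\epsilon z)$ in other affine coordinates, so it suffices to extend them for one $\epsilon>0$.

Let $\D_r=\{|z|<r\}$, and let $\cG$ be convolution with $\frac1{2\pi}\log|z|$. Let $V$ be real and supported in $\D_8$. Let $h=(h_0,h_1,h_2)$ consist of harmonic polynomials with $\deg h_j\leq j$ and $h_0$ real. Assume that
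$$
\|V\|_{C^1}<\eta,\qquad \sup_{\D_1}|h_j-z^j|<\eta,
$$
where $\eta>0$ is a small absolute constant, fixed by the next lemma. Then $I-\cG V$ has an inverse of norm at most $2$ on $C(\bar\D_8)$. So the equation
\begin{equation}\label{int}
\Phi=h+\cG(V\Phi)
\end{equation}
determines a smooth solution of $\Delta\Phi=V\Phi$ on $\C$. We call $(V,h)$ \emph{admissible} if in addition $\int V\phi_0>0$. For fixed $h$ this is a $C^1$-open condition on $V$.

\begin{lemma}\label{graph}
If $\eta$ is small enough, any admissible pair defines by \eqref{normal} a Moutard family on $\C$ whose envelope is an entire graph.
\end{lemma}

\begin{proof}
The functions $g=V\phi_j$ are $O(\eta)$ in $C^1$. Hence $\cG g$ differs from $\frac1{2\pi}(\int g)\log(1+|z|)$ by $O(\eta)$, and its derivatives of order $k=1,2$ are $O(\eta(1+|z|)^{-k})$. In particular $\phi_0\geq1/2$.

Given $z_0$, put $\lambda=1+|z_0|$. The $2$-jets at $\zeta=z_0/\lambda\in\D_1$ of
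$$
\phi_0(\lambda\zeta)/\phi_0(z_0),\qquad\lambda^{-1}\phi_1(\lambda\zeta),\qquad\lambda^{-2}\phi_2(\lambda\zeta)
$$
differ from those of $1,\zeta,\zeta^2$ by $O(\eta)$, uniformly in $z_0$. So $\Phi$ is a Moutard family. Moreover, the equations $\Phi=\Phi_z=0$ determine $w$ and $y_4$ as functions of $(z,t)$, with
$$
|w+2(1+it)z|\leq O(\eta)\,|1+it|\,(1+|z|).
$$
Thus $(z,t)\mapsto(w,t)$ is proper. It is a local diffeomorphism, because $\phi_0\ne0$ means that the tangent hyperplanes are transversal to the $y_4$-axis. Hence it is a diffeomorphism of $\R^3$, and the envelope is an entire graph in the direction of that axis.
\end{proof}

\begin{lemma}\label{analytic}
Let the germ \eqref{normal} be real analytic. For small $\epsilon>0$ there is an admissible pair whose potential and solution agree with $V^\epsilon$ and $\phi_j^\epsilon$ on $\D_1$.
\end{lemma}

\begin{proof}
We solve the Cauchy problem outwards from the unit circle, and choose the potential so as to cancel the Fourier modes that grow too fast. Write $z=e^{s+i\theta}$ and $W=e^{2s}V$, so that the equation is $\phi_{ss}+\phi_{\theta\theta}=W\phi$. Put $\phi_{-j}=\bar\phi_j$.

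\emph{The Cauchy problem.} As in proofs of the Cauchy--Kovalevskaya theorem, we use a width of analyticity that decreases with $s$. Let $\mathcal X$ be the space of continuous functions $g=\sum_kg_k(s)e^{ik\theta}$, $0\leq s\leq2$, with
$$
\|g\|=\sum_k\max_s e^{(3-s)|k|}|g_k(s)|<\infty.
$$
It is a Banach algebra. Define
$$
(\mathcal Tg)_k(s)=\int_0^s\frac{\sinh k(s-r)}{k}\,g_k(r)\,dr,
$$
where the kernel is $s-r$ if $k=0$. The kernel is at most $(s-r)e^{|k|(s-r)}$, so $\|\mathcal T\|\leq2$.

Let $p_j^\epsilon$ be the harmonic function with the Cauchy data of $\phi_j^\epsilon$ at $s=0$. The monomial $z^a\bar z^b$, and the harmonic function with its Cauchy data, have norm at most $(1+2a+2b)e^{3(a+b)}$. So $p_j^\epsilon$ and $W^\epsilon=e^{2s}V^\epsilon$ are convergent power series in $\epsilon$ with values in $\mathcal X$. At $\epsilon=0$ they equal $e^{|j|s+ij\theta}$ and $0$. For real $W$ with $\|W\|<1/4$, the solutions with these Cauchy data are
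$$
\phi_j=(I-\mathcal TW)^{-1}p_j^\epsilon,
$$
and they depend smoothly on $(W,\epsilon)$. The growing part of the $k$-th mode $\phi_{j,k}$ at $s=2$ is measured by
\begin{equation}\label{Gamma}
\begin{split}
\Gamma_{jk}&=e^{-2|k|}(\phi_{j,k}'+|k|\phi_{j,k})(2)\\
&=(\phi_{j,k}'+|k|\phi_{j,k})(0)+\int_0^2e^{-|k|s}(W\phi_j)_k\,ds.
\end{split}
\end{equation}
Let $\mathcal Y$ be the real Banach space of families $c=(c_{jk})$, indexed by $|j|\leq2$ and $|k|>|j|$, with $c_{-j,-k}=\bar c_{jk}$ and $\|c\|=\sum e^{3|k|}|c_{jk}|<\infty$. By \eqref{Gamma}, $\Gamma=(\Gamma_{jk})$ is a smooth function of $(W,\epsilon)$ with values in $\mathcal Y$.

\emph{The choice of the potential.} Fix a nonzero function $W_0(s)\geq0$ in $C_c^\infty(0,1)$ with small $C^1$ norm. For $W=W_0$ and $\epsilon=0$ we have $\phi_j=\varrho_j(s)e^{ij\theta}$ with $\varrho_j=\varrho_{-j}>0$. Variation of constants shows that on $[1,2]$
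$$
\varrho_0=a_0+b_0s,\qquad\varrho_j=a_je^{js}-b_je^{-js}\quad(j=1,2),
$$
with $a_1,a_2,b_0,b_1,b_2>0$. Therefore the five functions $e^{-js}\varrho_j$, $|j|\leq2$, are linearly independent on $[1,2]$. This is the purpose of $W_0$, since they would be dependent for $W_0=0$. Choose real $\sigma_l\in C_c^\infty(1,2)$, $|l|\le2$, with
$$
\int\sigma_l\,e^{-js}\varrho_j\,ds=\delta_{lj}.
$$
For $c\in\mathcal Y$ set
$$
W_c=\sum_{j,k}c_{jk}\,\sigma_{j\operatorname{sgn}k}(s)\,e^{|k-j|s+i(k-j)\theta}.
$$
This function is real and smooth, and $c\mapsto W_c$ is bounded into $\mathcal X$ and into every $C^l$. Take a cutoff $\chi(s)$ equal to $1$ for $s\leq0$ and to $0$ for $s\geq1$. Let $\Gamma(c,\epsilon)$ correspond to
$$
W=\chi W^\epsilon+W_0+W_c.
$$

We have $\Gamma(0,0)=0$, and we claim that $\partial_c\Gamma(0,0)$ is the identity. The variation of $\phi_j$ vanishes for $s\leq1$, so its product with $W_0$ is zero. Hence the variation of $\Gamma_{jk}$ is $\int e^{-|k|s}(W_c)_{m}\,\varrho_j\,ds$, where $m=k-j$. Every index $(j',k')$ with $k'-j'=m$ has $\operatorname{sgn}k'=\operatorname{sgn}m=:\delta$, and $|k|=|m|+\delta j$. So the variation equals
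$$
\sum_{k'-j'=m}c_{j'k'}\int\sigma_{\delta j'}\,e^{-\delta js}\varrho_{\delta j}\,ds=c_{jk},
$$
as claimed. By the implicit function theorem, for small $\epsilon$ there is $c(\epsilon)$ with $\Gamma(c(\epsilon),\epsilon)=0$ and $c(\epsilon)\to0$.

\emph{The global solution.} Let $V$ be $V^\epsilon$ on $\D_1$, $e^{-2s}W$ for $0\leq s\leq2$, and zero for $s\geq2$. This function is smooth. Extend $\phi_j$ by $\phi_j^\epsilon$ to $\D_1$, and continue each mode harmonically to $s\geq2$. The modes with $|k|>|j|$ become $\phi_{j,k}(2)e^{-|k|(s-2)}$, so the series converges locally uniformly. We obtain weak, hence smooth, solutions of $\Delta\phi_j=V\phi_j$ on $\C$ that are $O(|z|^{|j|}\log|z|)$ at infinity.

Thus $h_j=\phi_j-\cG(V\phi_j)$, $j=0,1,2$, is a harmonic polynomial of degree at most $j$. On the support of $V$ the $\phi_j$ are bounded by an absolute constant. So $\|V\|_{C^1}$ and $\sup_{\D_1}|h_j-z^j|$ are less than $\eta$ if first $W_0$ and then $\epsilon$ is small. Finally, $\int V\phi_0=2\pi\phi_{0,0}'(2)$ tends to $2\pi b_0>0$ as $\epsilon\to0$. Hence $(V,h)$ is admissible.
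\end{proof}

For smooth families we distinguish two cases by means of the Wronskian
$$
\omega=\det(\Phi,\bar\partial\Phi,\dots,\bar\partial^4\Phi),
$$
where $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$.

\begin{lemma}\label{degenerate}
If $\omega$ vanishes on an open set, then $\Phi$ and $V$ are real analytic on a nonempty open subset of it.
\end{lemma}

\begin{proof}
On some disc, the vectors $\bar\partial^k\Phi$ span a proper subbundle of the trivial bundle $\C^5$. It is invariant under $\bar\partial$, and hence holomorphic. So, on a smaller disc, $H\Phi=0$ for a nonzero holomorphic covector $H$. For any holomorphic covector we have
\begin{equation}\label{H}
\partial\bar\partial(H\Phi)=\bar\partial(H'\Phi)+\tfrac14V\,H\Phi.
\end{equation}
Not all the functions $H^{(k)}\Phi$ vanish identically. Otherwise $H(z_0)\Phi(z)=0$ for all $z_0,z$, whereas the values of $\Phi$ span $\R^5$. By \eqref{H}, the first one that does not vanish is holomorphic. Dividing by it, we find on a smaller disc a holomorphic covector $H_1$ with $H_1\Phi=1$. Now \eqref{H} gives $V=-4\re(H_1'\bar\partial\Phi)$. So $\Delta\Phi=V\Phi$ is a real analytic elliptic system for $\Phi$, and smooth solutions of such systems are analytic \cite{Mo}.
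\end{proof}

Where $\omega\ne0$ we can cut off solutions of the linearized equation, whose operator is
$$
L(\dot\Phi,\dot V)=(\Delta-V)\dot\Phi-\dot V\Phi.
$$
We follow Gromov's idea \cite[\S2.3.8]{Gr} of inverting an underdetermined operator by differential operators, here up to a cokernel of finite dimension.

\begin{lemma}\label{cutoff}
Any open set where $\omega\neq0$ contains a point, taken as origin, with the following property. Let $r$ be small, let $r/2\leq r'<r$, and let $u\colon\D_r\to\R^5$ be a bounded solution of $\Delta u=Vu$. Then there is $(\dot\Phi,\dot V)\in\ker L$, compactly supported in $\D_r$ and equal to $(u,0)$ on $\D_{r'}$, such that for all $l$
$$
\|(\dot\Phi,\dot V)\|_{C^l}\leq c_l(r-r')^{-m_l}\sup|u|.
$$
The constants $c_l,m_l$ do not depend on $r,r',u$.
\end{lemma}

\begin{proof}
The formal adjoint is $L^*\psi=((\Delta-V)\psi,-\<\psi,\Phi\>)$. On a disc, let $\mathcal M$ be the space of scalar linear differential operators acting on $\R^5$-valued functions $\psi$, modulo those of the form $QL^*$ with $Q$ a differential operator. It is a module over the smooth functions, and $\partial_u,\partial_v$ act on it by composition.

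We claim that $\mathcal M$ is finitely generated. We may use complex coefficients. In $\mathcal M$ we have $\partial\bar\partial\psi=V\psi/4$. So for $a,b\geq1$ the derivative $\partial^a\bar\partial^b\psi$ is a combination of the $\partial^i\psi$ with $i<a$ and the $\bar\partial^j\psi$ with $j<b$. Let $\mathcal M'$ be generated by the components of $\partial^i\psi$ and $\bar\partial^i\psi$, $i\leq4$. The relations $\partial^5\bar\partial^b\<\psi,\Phi\>=0$ show that $\<\partial^5\psi,\bar\partial^b\Phi\>\in\mathcal M'$ for $0\leq b\leq4$. As $\omega\ne0$, the components of $\partial^5\psi$ and of its conjugate lie in $\mathcal M'$. Hence $\mathcal M'$ is closed under differentiation, and equals $\mathcal M$.

Among the discs in the given open set choose one on which the number of generators is least, and let $e$ be a column of that many generators. They form a basis, since a nontrivial relation would eliminate one of them on a smaller disc. Write $\partial_ue=\Lambda_1e$ and $\partial_ve=\Lambda_2e$. Since $\partial_u$ and $\partial_v$ commute, the system $F_u=\Lambda_1F$, $F_v=\Lambda_2F$ is integrable. Replacing $e$ by $F^{-1}e$, for an invertible solution $F$, we get $\partial_ue=\partial_ve=0$ in $\mathcal M$. Thus there are a matrix function $\Psi$ and differential operators $Q_i$ with
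$$
I=\Psi e+Q_0L^*,\qquad\partial_ue=Q_1L^*,\qquad\partial_ve=Q_2L^*.
$$
Applying $L^*$ to the first identity gives $(L^*\Psi)e=0$ in $\mathcal M$, so $L^*\Psi=0$. Taking adjoints of the three identities, we see that
\begin{equation}\label{inverse}
g=L(Q_0^*g-Q_1^*\xi_1-Q_2^*\xi_2)\quad\text{whenever}\quad\Psi^tg=\partial_u\xi_1+\partial_v\xi_2.
\end{equation}

Take the center of the disc as origin. Let $\chi$ be a standard cutoff, equal to $1$ near $\bar\D_{r'}$ and supported in $\D_{(r+r')/2}$. Then $g=L(\chi u,0)$ is supported in the annulus between these discs, and $G=\Psi^tg$ has integral zero since $L^*\Psi=0$. In polar coordinates $(\rho,\theta)$, let $G_0(\rho)$ be the angular mean of $G$. The field
$$
\xi=\Big(\frac1\rho\int_0^\rho G_0(s)s\,ds\Big)\partial_\rho+\Big(\int_0^\theta(G-G_0)\,d\theta\Big)\partial_\theta
$$
has divergence $G$ and is supported in the same annulus. By \eqref{inverse} we may take
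$$
(\dot\Phi,\dot V)=(\chi u,0)-Q_0^*g+Q_1^*\xi_1+Q_2^*\xi_2.
$$
On $\D_{(r+r')/2}$, interior estimates bound the derivatives of order $k$ of $u$ by a constant times $(r-r')^{-k}\sup|u|$. The $Q_i$ are fixed, and $\rho\geq r-r'$ on the annulus. The stated bounds follow.
\end{proof}

\begin{lemma}\label{smooth}
A Moutard family extends at each point of an open dense subset of its domain, and at every point if it is real analytic.
\end{lemma}

\begin{proof}
The set of points at which it extends is open. By Lemmas~\ref{graph}, \ref{analytic} and~\ref{degenerate}, it suffices to treat a point given by Lemma~\ref{cutoff}, where we normalize $\Phi$ as in \eqref{normal}. We may assume that $m=m_1$ is a positive integer, and we put $k=2m+1$.

Replace $V$, and the Cauchy data of $\Phi$ on the real axis, by their Taylor polynomials of degree $k$. The Cauchy--Kovalevskaya theorem gives an analytic family with the same $k$-jet as $\Phi$. Apply Lemma~\ref{analytic} to it, and rescale $\Phi$ by the same $\epsilon$, which does not change the exponents $m_l$. We obtain an admissible pair $(\tilde V,h)$, with solution $\tilde\Phi$, such that $\tilde V-V$ and $\tilde\Phi-\Phi$ are $O(|z|^k)$.

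We correct $\tilde V$ by Newton's method, keeping $h$ fixed. Let $\rho>0$ be small and $r_i=\rho(1+2^{-i})$. We construct admissible pairs $(V_i,h)$ with $V_i=V$ on $\D_{r_i}$. Let $\Phi_i$ be the corresponding solution of \eqref{int}, and let $\delta_i=\sup_{\D_{r_i}}|\Phi-\Phi_i|$. Start with
$$
V_0=\tilde V+\chi(z/\rho)(V-\tilde V),
$$
where $\chi\in C_c^\infty(\D_3)$ equals $1$ on $\D_2$. Then $\|V_0-\tilde V\|_{C^1}=O(\rho^{k-1})$ and $\delta_0=O(\rho^k)$.

Given $V_i$, apply Lemma~\ref{cutoff} to $u=\Phi-\Phi_i$ with radii $r_{i+1}<r_i$, and set $V_{i+1}=V_i+\dot V$. Then
$$
(\Delta-V_{i+1})(\Phi_i+\dot\Phi)=\dot V(u-\dot\Phi).
$$
Since $\dot\Phi$ has compact support, $\dot\Phi=\cG\Delta\dot\Phi$. Therefore
$$
(I-\cG V_{i+1})(\Phi_i+\dot\Phi)=h+\cG\big(\dot V(u-\dot\Phi)\big).
$$
On $\D_{r_{i+1}}$ we have $\Phi_i+\dot\Phi=\Phi$. As long as the pairs remain admissible, we thus get
$$
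\|V_{i+1}-V_i\|_{C^1}\leq c(2^i/\rho)^{m}\delta_i,\qquad\delta_{i+1}\leq c(2^i/\rho)^{2m}\delta_i^2,
$$
with $c$ independent of $i$ and $\rho$. The numbers $\varepsilon_i=c\,4^m(2^i/\rho)^{2m}\delta_i$ satisfy
$$
\varepsilon_0=O(\rho),\qquad\varepsilon_{i+1}\leq\varepsilon_i^2,\qquad\|V_{i+1}-V_i\|_{C^1}\leq\varepsilon_i.
$$
For small $\rho$ it follows by induction that all $V_i$ stay within $O(\rho)$ of $\tilde V$ in $C^1$, and so remain admissible. Moreover $\sum_i2^{im_l}\delta_i<\infty$ for each $l$, so the $V_i$ converge in every $C^l$. The limit gives an admissible pair whose solution equals $\Phi$ on $\D_\rho$, and Lemma~\ref{graph} applies.
\end{proof}

\section{The proof of Theorem~\ref{converse}}

Since $B\neq0$ on a dense subset, we may assume that $M^n=U_2$. For a Moutard hypersurface this holds automatically, by Lemma~\ref{moutard}. The extendable points form an open set, on which \eqref{star} holds by Lemma~\ref{complete}. This proves one implication. For the other we may assume \eqref{star} everywhere. As $S\cup E\cup R_2$ is dense, we treat these three sets in turn.

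On $E$, Lemma~\ref{types} reduces the problem to $n=3$. By Lemma~\ref{moutard}, the pair $(f,\tau)$ is locally given by a Moutard family through \eqref{lel}, and the family constructed there is analytic if $f$ and $\tau$ are. Extend it by Lemma~\ref{smooth}. The envelope is an entire graph, hence complete, and integrating \eqref{lel} over $\C$ extends $\tau$. This also proves the second part of the theorem.

On $R_2$ the tensor $A$ has rank two, so $\ker B=\cR$ and $\tau$ is locally given by \eqref{hinge}. In \eqref{frame} we have $\beta\neq0$, and $T=\sum y_iT_i$ lies in the relative nullity exactly when $\beta\cdot y=0$. In that case $\varphi\cdot y=-\<C_TT_0,T_0\>=0$. Hence $\varphi=\lambda\beta$ for a function $\lambda(s)$. Extend $\lambda,\beta,\theta$ and $h$ from a smaller interval to $\R$, with $\lambda$ bounded, and integrate \eqref{frame} and \eqref{hinge}. The coefficient of $ds^2$ in \eqref{metric} is at least $1/(1+\lambda^2)$. So we obtain a complete hypersurface with a bending that extends $\tau$.

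On $S$, Lemma~\ref{types} reduces the problem to a surface, which is locally the graph of a function $u$ near $0\in\R^2$. By \eqref{SV}, the vertical component $v$ of the bending satisfies
$$
u_{11}v_{22}-2u_{12}v_{12}+u_{22}v_{11}=0.
$$
The Hessian of $u$ is invertible and that of $v$ is nonzero, so one of them has negative determinant. Extend that function to $\R^2$ by cutting off, near $0$, its difference from its Taylor polynomial of degree two. The equation for the other function is then linear and strictly hyperbolic, with coefficients that are uniformly close to constants and constant outside a disc. Extend the Cauchy data of that function along a noncharacteristic line through $0$. The solution exists on $\R^2$, and by uniqueness it agrees with the given function near $0$. By \eqref{SV} we obtain an entire graph with a bending that extends $\tau$. This completes the proof.\qed

\medskip

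We finish with the counterpart for isometric immersions. It uses the classical correspondence between a bending and the isometric pair $f\pm\tau$, which is also exploited in \cite{DR} and \cite{DJ}.

\begin{corollary}\label{pairs}
Let $f_1,f_2\colon M^n\to\R^{n+1}$, $n\geq3$, be isometric immersions of rank two that are not congruent on any open subset, and whose relative nullity satisfies \eqref{star}. Then each point of an open dense subset has a neighborhood that is an open part of a complete Riemannian manifold to which $f_1$ and $f_2$ both extend isometrically.
\end{corollary}

\begin{proof}
Both relative nullities equal the nullity of the curvature tensor. The points $x_0$ where $A_1\neq\pm A_2$ are dense. Move $f_2$ rigidly so that it agrees with $f_1$ to first order at $x_0$. On the orthogonal complement of the nullity,
$$
\det(A_1+A_2)+\det(A_1-A_2)=4\det A_1\neq0.
$$
After reflecting $f_2$ in the tangent hyperplane if necessary, $A_1+A_2$ has rank two at $x_0$.

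Near $x_0$, the map $f=(f_1+f_2)/2$ is an immersion with the bending $\tau=(f_1-f_2)/2$. At $x_0$ their tensors are $A=(A_1+A_2)/2$ and $B=(A_1-A_2)/2\neq0$. If $T$ is a section of the nullity and $\nabla$ is the connection of $M^n$, then $X(f_*T)=f_*\nabla_XT$. So near $x_0$ the immersion $f$ has the same relative nullity as $f_1$, and their splitting tensors agree as endomorphisms of the quotient by the nullity. By Theorem~\ref{converse}, the pair $(f,\tau)$ has a complete extension $(\tilde f,\tilde\tau)$ around points arbitrarily close to $x_0$. The maps $\tilde f\pm\tilde\tau$ extend $f_1$ and $f_2$, and both induce the complete metric $|d\tilde f|^2+|d\tilde\tau|^2$.
\end{proof}

\end{document}
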